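\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\en}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{\bf Representation of Adapted M-Solutions of\\ Backward Stochastic Volterra Integral Equations\\ --- Classical Solvability without Ellipticity}
\author{Claude}
\date{Autonomous unpublished manuscript}
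\maketitle

\begin{abstract}
T.~Wang and J.~Yong represented the adapted M-solution of a Markovian Type-II backward stochastic Volterra integral equation through a nonlocal parabolic system, assuming that this system has a classical solution. They left the existence of such a solution open, even for bounded smooth data and a uniformly elliptic diffusion. We prove that a unique classical solution exists whenever the data have bounded continuous space derivatives of orders one to three. The diffusion may be degenerate and unbounded. The representation itself holds for $C^1$ data. In general, $C^k$ data give a $C^{k-1}$ decoupling field, and this loss of one derivative is sharp.
\end{abstract}

\section{Introduction}

Fix $T>0$ and a complete probability space carrying a $d$-dimensional Brownian motion $W(\cdot)$, with augmented natural filtration $\mathbb F=\{\mathcal F_t\}$. For $(r,x)\in[0,T]\times\R^n$, let $X=X^{r,x}$ solve
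\begin{equation}\label{SDE}
dX(s)=b(s,X(s))ds+\sigma(s,X(s))dW(s),\quad s\in[r,T],\qquad X(r)=x.
\end{equation}
Our subject is the $\R^m$-valued {\it backward stochastic Volterra integral equation} (BSVIE, for short)
\begin{equation}\label{BSVIE}
\begin{aligned}
Y(t)={}&\psi(t,X(t),X(T))+\int_t^Tg\big(t,s,X(t),X(s),Y(s),Z(t,s),Z(s,t)\big)ds\\
&-\int_t^TZ(t,s)dW(s),\qquad t\in[r,T],
\end{aligned}
\end{equation}
where $\psi(t,\xi,x)$ and $g(t,s,\xi,x,y,z,\zeta)$ are deterministic. The equation is of {\it Type-I} if $g$ does not depend on $\zeta$, and of {\it Type-II} in general. An {\it adapted M-solution} is a square integrable solution such that $Y(\cdot)$ and $Z(t,\cdot)$ are adapted and
\begin{equation}\label{M}
Y(t)=\E Y(t)+\int_r^tZ(t,s)dW(s),\qquad\hbox{a.e. }t\in[r,T].
\end{equation}
BSVIEs go back to Lin \cite{Lin}. Type-II equations are the adjoint equations in the control of stochastic Volterra systems. They were introduced by Yong \cite{Y06,Y08}, who proved that they have unique adapted M-solutions under Lipschitz conditions.

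For Markovian backward stochastic differential equations (BSDEs, for short), the solution is a function of the forward state \cite{PP,MPY}. Pardoux--Peng \cite{PP} showed that, for $C^3$ data, this function is a classical solution of the associated partial differential equation (PDE, for short), however degenerate $\sigma$ is. Wang--Yong \cite{WY} found the corresponding system for \eqref{BSVIE}. Put
$$\Delta=\{(t,s)\mid0\le t\le s\le T\},\qquad\cL\phi=\tfrac12{\rm tr}\big[\sigma\sigma^\top(s,x)\phi_{xx}\big]+\phi_xb(s,x),$$
with $\cL$ acting componentwise. Their {\it representation PDE} is
\begin{equation}\label{PDE}
\left\{\begin{aligned}
&(\partial_s+\cL)\Gamma(t,s,x)=0,\qquad0\le s\le t\le T,\\
&(\partial_s+\cL)\Theta(t,s,\xi,x)+g\big(t,s,\xi,x,\Theta(s,s,x,x),\Theta_x(t,s,\xi,x)\sigma(s,x),\\
&\hspace{5.2cm}\Gamma_x(s,t,\xi)\sigma(t,\xi)\big)=0,\qquad(t,s)\in\Delta,\\
&\Gamma(t,t,x)=\Theta(t,t,x,x),\qquad\Theta(t,T,\xi,x)=\psi(t,\xi,x).
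\end{aligned}\right.
\end{equation}
(See Remark \ref{misprint} concerning the factor $\sigma(t,\xi)$.) Their main theorem says that if \eqref{PDE} has a classical solution, then
\begin{equation}\label{Rep}
\left\{\begin{aligned}
&Y(t)=\Theta(t,t,X(t),X(t)),\\
&Z(t,s)=\Theta_x(t,s,X(t),X(s))\sigma(s,X(s)),&&r\le t\le s\le T,\\
&Z(t,s)=\Gamma_x(t,s,X(s))\sigma(s,X(s)),&&r\le s<t\le T.
\end{aligned}\right.
\end{equation}
For bounded smooth data and uniformly elliptic $\sigma\sigma^\top$, they constructed a classical solution in the Type-I case and a mild solution in the Type-II case. Classical solvability in the Type-II case is posed as an open problem in \cite[Section 6]{WY}.

Later progress has mostly concerned Type-I equations. H.~Wang \cite{HW} removed the ellipticity assumption for them. Wang--Yong--Zhang \cite{WYZ} obtained classical and viscosity solutions in a path dependent Type-I setting, and extended the representation formula to Type-II equations in that setting. Lei--Pun \cite{LP} studied fully nonlinear nonlocal PDEs, and Diaz-Lozano--Di Nunno \cite{DD} proved an averaged H\"older estimate for $Z$ in the non-Markovian Type-I case. For Type-II equations, Yong \cite{Y08} proved mean square continuity under differentiability assumptions. Hamaguchi--Taguchi \cite{HT} obtained $L^p$ estimates, $L^2$ time regularity and a numerical scheme without using \eqref{PDE}. To our knowledge, the classical solvability of \eqref{PDE} has remained open, and no existence result for it is available when $\sigma$ degenerates.

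All variables other than $t,s$ will be called {\it space variables}. For an integer $k\ge1$, we introduce the following hypothesis.

\medskip
{\bf(H$_k$)} The maps $b,\sigma,\psi,g$ and their space derivatives up to order $k$ are jointly continuous. The derivatives of orders $1,\dots,k$, and the values of the maps at the space origin, are bounded by a constant $L$.
\medskip

Thus all the data may grow linearly, and there is no ellipticity or H\"ormander condition. Let $\ell(x)=1+\frac12\log(1+|x|^2)$. We call a function $\phi$ {\it moderate} if, for every $c>0$, there is a constant $K_c$ such that
$$|\phi|\le K_c\exp\{c\,\ell(\xi)^2+c\,\ell(x)^2\},$$
uniformly in the time variables. The term in $\xi$ is omitted if $\phi$ does not depend on $\xi$. Moderate functions form an algebra containing the polynomials, and they have all moments along $X$ (Lemma \ref{weight}).

A {\it classical solution} of \eqref{PDE} is a pair $(\Gamma,\Theta)$ satisfying it such that both functions and their derivatives $\partial_s,\partial_x,\partial_x^2$ are continuous on the closed domains, and $\Gamma,\Gamma_x,\Theta,\Theta_x$ are moderate. Our main result is the following.

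\begin{theorem}\label{main}
Let {\rm(H$_k$)} hold for some $k\ge1$. There are continuous functions $\Gamma,\Theta$ of linear growth, with $\Gamma(t,t,x)=\Theta(t,t,x,x)$, which have the following properties.

{\rm(i)} $\Gamma$, $\Theta$ and $\Theta_x$ have jointly continuous space derivatives up to order $k-1$. The map
$$(s,x)\mapsto\bar\Gamma(s,x):=\Gamma(\cdot,s,x)\one_{[s,T]}(\cdot)\in L^2(0,T;\R^m)$$
has jointly continuous $x$-derivatives up to order $k$. All these functions are moderate. If $\sigma$ is bounded, then all these derivatives of $\Gamma,\Theta,\bar\Gamma$ of positive order are bounded.

{\rm(ii)} For every $(r,x)$, the adapted M-solution of \eqref{BSVIE} is given by \eqref{Rep}, and $\Gamma(t,r,x)=\E Y^{r,x}(t)$. When $k=1$, $\Gamma_x(\cdot,s,x)$ is read as $\bar\Gamma_x(s,x)$.

{\rm(iii)} If $k\ge3$, then $(\Gamma,\Theta)$ is the unique classical solution of \eqref{PDE}.
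\end{theorem}

The decoupling field $u(t,x)=\Theta(t,t,x,x)$ is obtained with one derivative fewer than the data. No such loss occurs for BSDEs, but here it cannot be avoided.

\begin{theorem}\label{sharp}
{\rm(i)} There are data satisfying {\rm(H$_2$)}, with $b,\sigma,g$ smooth in space and $\psi\in C^{2+a}$ for all $a<1$, for which \eqref{PDE} has no classical solution.

{\rm(ii)} For each $k\ge1$, there are data satisfying {\rm(H$_k$)} and a time $t$ such that some derivative of $u(t,\cdot)$ of order $k-1$ is not locally H\"older continuous with any exponent.
\end{theorem}

In the smooth elliptic case, a short fixed point argument suffices. The main work is to find estimates that do not depend on ellipticity. Let $w=\Gamma_x\sigma$. Differentiating \eqref{PDE} twice produces the source term $\int_t^T|w_x(s,t,x)|^2ds$. The first order energy estimate controls this term in $L^1$ along $X$, whereas the second order estimate needs it in $L^2$.

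To close this gap, we expand $u_x$ in the Neumann series of the linearized equation. The first $N$ terms can be differentiated once more, at a cost $\exp(N\ell+KN^2)$. The remainder has energy at most $(K/\sqrt N)^N$. A choice $N=o(\ell(x))$ then allows the remainder to be absorbed. This is where moderate growth comes from.

Section 2 collects preliminaries, and Section 3 treats smooth nondegenerate data. Section 4 contains the a priori estimates. Theorems \ref{main} and \ref{sharp} are proved in Sections 5 and 6, and Section 7 contains some remarks.

\section{Preliminaries}

Throughout, (H$_k$) holds, and $K$ is a generic constant depending only on $k,L,T$ and the dimensions. Further dependence is shown by subscripts. We write $\|\cdot\|_p$ for the $L^p(\Omega)$ norm and $P_{r,s}\phi(x)=\E\phi(X^{r,x}(s))$.

We put $X^{r,x}(s)=x$ for $s<r$, and extend $Y,Z$ by zero when a time variable is less than $r$. Then \eqref{BSVIE} is an equation on $[0,T]$ with $\psi,g$ multiplied by $\one_{\{t\ge r\}}$. We use three known results.

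\medskip
{\bf(A)} (\cite[Chapter 2]{Kr}) For $p\ge2$, the map $x\mapsto X^{r,x}$ is $k$ times differentiable in $L^p(\Omega;C[0,T])$. Its norm is at most $K_p(1+|x|)$, and the norms of its derivatives are at most $K_p$. In that space, $X^{r,x}$ and these derivatives depend continuously on $(r,x,b,\sigma)$, when $L$ is fixed and the coefficients converge locally uniformly with $k$ space derivatives. For data smooth in space, $P_{r,s}\phi$ solves Kolmogorov's backward equation.

\medskip
{\bf(B)} (\cite[Proposition 3.2]{BDHPS}) Let $p\ge2$ and $d\eta=a\,ds+z\,dW$ on $[r,S]\subseteq[0,T]$, with $\E\sup|\eta|^p<\infty$ and $|a|\le K(|\eta|+|z|)+\chi$. Then
$$\E\Big[\sup_{[r,S]}|\eta|^p+\Big(\int_r^S|z|^2ds\Big)^{p/2}\Big]\le K_p\,\E\Big[|\eta(S)|^p+\Big(\int_r^S\chi\,ds\Big)^p\Big].$$

{\bf(C)} (\cite[Theorem 3.7]{Y08}) Consider a BSVIE with a square integrable $\mathcal F_T$-measurable free term $\Psi$. Let its generator $F(t,s,y,z,\zeta)$ be adapted in $s$ and Lipschitz in $(y,z,\zeta)$ with constant $K$, with $\E\int_0^T(\int_t^T|F(t,s,0,0,0)|ds)^2dt<\infty$. Then there is a unique adapted M-solution. For two such equations,
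\begin{align*}
&\E\int_0^T|Y-\bar Y|^2dt+\E\int_0^T\!\!\int_0^T|Z-\bar Z|^2dsdt\\
&\quad\le K\,\E\int_0^T\Big[|\Psi-\bar\Psi|^2+\Big(\int_t^T|F-\bar F|\big(t,s,\bar Y(s),\bar Z(t,s),\bar Z(s,t)\big)ds\Big)^2\Big]dt.
\end{align*}

For a pair $(\Gamma,\Theta)$ and $(t,s)\in\Delta$, we always write
\begin{equation}\label{uvw}
\begin{gathered}
u(s,x)=\Theta(s,s,x,x),\qquad v(t,s,\xi,x)=\Theta_x(t,s,\xi,x)\sigma(s,x),\\
w(s,t,\xi)=\Gamma_x(s,t,\xi)\sigma(t,\xi),\qquad\Xi(t,s,\xi,x)=\big(\xi,x,u(s,x),v(t,s,\xi,x),w(s,t,\xi)\big).
\end{gathered}
\end{equation}
The first assertion below is the verification argument of \cite[Theorem 4.2]{WY}.

\begin{proposition}\label{ver}
If $(\Gamma,\Theta)$ is a classical solution of \eqref{PDE}, then \eqref{Rep} holds, and $\Gamma(t,r,x)=\E Y^{r,x}(t)=P_{r,t}u(t,\cdot)(x)$. There is at most one classical solution.
\end{proposition}

\begin{proof}
The processes in \eqref{Rep} are square integrable by Lemma \ref{weight}(a) below. It\^o's formula for $\Theta(t,\cdot,X(t),X(\cdot))$ on $[t,T]$ gives \eqref{BSVIE}. Applied to $\Gamma(t,\cdot,X(\cdot))$ on $[r,t]$, it gives \eqref{M} and the formula for $\Gamma$.

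By (C) and continuity, $\Gamma$ is unique, and hence so are $u$ and $w$. For $t\le r$, the process $\Theta(t,\cdot,\xi,X^{r,x}(\cdot))$ solves a Lipschitz BSDE whose data are determined by $u$ and $w$. So $\Theta$ is unique.
\end{proof}

For a Borel function $\phi(s,x)$ and $\beta\ge0$, define its {\it energy} by
$$\en{\phi}_\beta(r,x)=\Big(\E\int_r^Te^{\beta s}|\phi(s,X^{r,x}(s))|^2ds\Big)^{1/2},\qquad\en\phi=\en\phi_0.$$
If $\phi$ also depends on $(t,\xi)$, these variables are frozen. The only properties of $\ell$ used in the rest of this section and in Section 4 are
\begin{equation}\label{ell}
\ell\ge1,\qquad|\sigma|\le Ke^\ell,\qquad|\ell_x\sigma|+|\cL\ell|\le K.
\end{equation}
For integers $\nu\ge0$ and $c\in[0,1]$, let
$$\Phi_{\nu,c}(s,x)=\exp\big\{\nu\ell(x)+\lambda\nu^2(T-s)+ce^{-\lambda s}\ell(x)^2\big\}.$$
Parts (b) and (c) of the next lemma are forms of the classical inequalities for increasing processes and their potentials \cite[Chapter VI]{DM}.

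\begin{lemma}\label{weight}
There is $\lambda>0$, depending only on the constant in \eqref{ell}, such that the following hold.

{\rm(a)} $\E\sup_{s\ge r}\Phi_{\nu,c}(s,X^{r,x}(s))^2\le2\Phi_{\nu,c}(r,x)^2$. In particular, if $\rho$ is moderate, so is $\|\sup_s|\rho(X^{r,x}(s))|\|_p$ for every $p<\infty$.

{\rm(b)} If $\en\phi\le\kappa$ for a constant $\kappa$, then
$$\en{\Phi_{\nu,c}\phi}\le\sqrt2\,\kappa\,\Phi_{\nu,c},\qquad\E\Big(\int_r^T|\phi(s,X^{r,x}(s))|^2ds\Big)^j\le j!\,\kappa^{2j},\quad j\ge1.$$

{\rm(c)} If $\rho$ and $\en\phi$ are moderate, so is $\en{\rho\phi}$.
\end{lemma}

\begin{proof}
Let $\Phi=\Phi_{\nu,c}=e^\theta$. By \eqref{ell},
$$\Phi^{-4}(\partial_s+\cL)\Phi^4=4\theta_s+4\cL\theta+8|\theta_x\sigma|^2\le(K-4\lambda)\big(\nu^2+ce^{-\lambda s}\ell^2\big).$$
For large $\lambda$, the process $\Phi^4(s,X(s))$ is therefore a positive supermartingale. Hence
$$\mathbb P\Big(\sup_s\Phi^2(s,X(s))>a\,\Phi^2(r,x)\Big)\le a^{-2},$$
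and integration in $a$ gives (a).

Let $A(s)=\sup_{r\le\tau\le s}\Phi^2(\tau,X(\tau))$ and $A(r-)=0$. Fubini's theorem, optional projection and the strong Markov property give
\begin{align*}
\en{\Phi\phi}^2(r,x)&\le\E\int_{[r,T]}\int_\tau^T|\phi(s,X(s))|^2ds\,dA(\tau)=\E\int_{[r,T]}\en\phi^2(\tau,X(\tau))\,dA(\tau).
\end{align*}
With (a), this proves the first inequality of (b). For the second, write the $j$-th power as $j!$ times an integral over ordered times and condition successively.

Finally, suppose $\en\phi\le\kappa\Phi_{0,c}$ with $c\le\frac12$. The same display gives
$$\en{\Phi_{0,c}\phi}^2\le\kappa^2\,\E\sup_s\Phi_{0,2c}^2(s,X(s))\le2\kappa^2\Phi_{0,2c}^2.$$
Since $c$ is arbitrarily small, (c) follows.
\end{proof}

For nonnegative functions $\phi(s,x)$ and $\pi(s,t,x)$, put
$$\cV[\phi,\pi](t,x)=\int_t^T\Big(\|\phi(s,X^{t,x}(s))\|_2+\pi(s,t,x)\Big)ds.$$
The next lemma is the usual weighted norm argument for M-solutions; compare \cite{SWY} and \cite[Section 2.3]{HT}.

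\begin{lemma}\label{volt}
Suppose $\E\int_r^s\pi(s,t,X^{r,x}(t))^2dt\le K\E\,\phi(s,X^{r,x}(s))^2$ for all $r\le s$ and all $x$. Then
$$\en{\cV[\phi,\pi]}_\beta\le K\beta^{-1/2}\en\phi_\beta,\qquad\beta>0.$$
If, in addition, $\phi$ is bounded and $\phi\le K\cV[\phi,\pi]+\chi$, then $\en\phi\le K\en\chi$.
\end{lemma}

\begin{proof}
By the Cauchy--Schwarz inequality,
$$e^{\beta t}\,\cV[\phi,\pi](t,x)^2\le\frac2\beta\int_t^Te^{\beta s}\Big(P_{t,s}[\phi(s,\cdot)^2](x)+\pi(s,t,x)^2\Big)ds.$$
Evaluate this at $X^{r,x}(t)$, integrate, and use the Markov property and the hypothesis. This gives the first assertion. For the second, fix a large $\beta$ and absorb the term containing $\cV$.
\end{proof}

\section{The Representation PDE with Regular Data}

Let $\cB$ be the class of functions whose space derivatives of every order, including order zero, are bounded and jointly continuous. We call the data {\it regular} if $b,\sigma,\psi,g\in\cB$ and $\sigma\sigma^\top\ge\varepsilon I$ for some $\varepsilon>0$.

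\begin{proposition}\label{regular}
For regular data, \eqref{PDE} has a classical solution with $\Gamma,\Theta\in\cB$.
\end{proposition}

\begin{proof}
In this proof, $C_j$ may depend on $\varepsilon$ and on all the data, and $\|\cdot\|_{C^j}$ is the norm in $(\xi,x)$. We have
\begin{equation}\label{BEL}
\|P_{s,\tau}\phi\|_{C^j}+(\tau-s)^{1/2}\|\partial_xP_{s,\tau}\phi\|_{C^j}\le C_j\|\phi\|_{C^j}.
\end{equation}
The bound for the first term follows from (A). For the second, differentiate $j$ times the Bismut--Elworthy--Li formula \cite{EL}
$$\partial_{x_i}P_{s,\tau}\phi(x)=\frac1{\tau-s}\E\Big[\phi(X^{s,x}(\tau))\int_s^\tau\big(\sigma^\top(\sigma\sigma^\top)^{-1}\partial_{x_i}X^{s,x}\big)\cdot dW\Big].$$

Given $\theta(t,s,\xi,x)\in\cB$, define $\Lambda=(u,v,w)$ by \eqref{uvw}, with $\Theta=\theta$ and $\Gamma(s,t,\cdot)=P_{t,s}u(s,\cdot)$. Then $\Lambda$ is linear in $\theta$. Set
$$\cS\theta(t,s,\xi,\cdot)=P_{s,T}\psi(t,\xi,\cdot)+\int_s^TP_{s,\tau}\big[g(t,\tau,\xi,\cdot,\Lambda(t,\tau,\xi,\cdot))\big]d\tau.$$
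By (A), $\cS$ maps $\cB$ into itself. For $\beta>0$, let
$$N_j(\theta)=\sup_{(t,s)\in\Delta}e^{-\beta(T-s)}\Big(\|\theta(t,s)\|_{C^j}+(s-t)^{1/4}\|\theta_x(t,s)\|_{C^j}\Big).$$
From \eqref{BEL},
$$\|\Lambda(t,\tau)\|_{C^j}\le C_j(\tau-t)^{-1/2}e^{\beta(T-\tau)}N_j(\theta),\qquad\|\Lambda\|_\infty\le C_1\sup_\Delta\|\theta\|_{C^1}.$$
The chain rule and the interpolation inequality $\|\Lambda\|_{C^i}\le C_j\|\Lambda\|_{C^0}^{1-i/j}\|\Lambda\|_{C^j}^{i/j}$ give
$$\|g(t,\tau,\cdot,\Lambda)\|_{C^j}\le C_j(1+\|\Lambda\|_\infty)^{j-1}\big(1+\|\Lambda(t,\tau)\|_{C^j}\big),\qquad j\ge1.$$
Since $\tau-t\ge\max(\tau-s,s-t)$, we also have
$$\int_s^T\Big(1+\frac{(s-t)^{1/4}}{(\tau-s)^{1/2}}\Big)\frac{e^{-\beta(\tau-s)}}{(\tau-t)^{1/2}}d\tau\le K\int_s^T\frac{e^{-\beta(\tau-s)}}{(\tau-s)^{3/4}}d\tau\le K\beta^{-1/4}.$$
Consequently,
\begin{align*}
N_0(\cS\theta-\cS\theta')&\le C_0\beta^{-1/4}N_0(\theta-\theta'),\\
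N_j(\cS\theta)&\le C_j+C_j\beta^{-1/4}(1+\|\Lambda\|_\infty)^{j-1}\big(1+N_j(\theta)\big),\qquad j\ge1.
\end{align*}

Consider the iterates $\cS^i0$. Taking $j=1$ and $\beta$ large bounds them in $C^1$, so the corresponding $\|\Lambda\|_\infty$ are bounded. Choosing a new $\beta$ for each $j$ then bounds them in every $C^j$. They converge uniformly by the first inequality, hence in every $C^j$ by interpolation. The limit $\Theta\in\cB$ is a fixed point of $\cS$. With $\Gamma(s,t,\cdot)=P_{t,s}u(s,\cdot)$, it solves \eqref{PDE} by (A).
\end{proof}

\begin{remark}\label{misprint}
In the system displayed in the arXiv version of \cite{WY}, the last argument of $g$ is $\Gamma_x(s,t,\xi)\sigma(s,x)$. The derivation in Section 4 there, as well as \eqref{Rep}, requires $\Gamma_x(s,t,\xi)\sigma(t,\xi)$. The above proof works without change for either factor. It therefore answers the question of \cite{WY} under either reading.
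\end{remark}

\section{A Priori Estimates without Ellipticity}

In this section the data are regular, and $(\Gamma,\Theta)$ is given by Proposition \ref{regular}. All differentiations below are therefore legitimate, and all quantities to be estimated are finite. Here ``moderate'' includes the requirement that $K_c$ depend only on $c,k,L,T$ and the dimensions. The letter $\rho$ denotes a generic moderate function of the space variables.

Multi-indices refer to $(\xi,x)$. Put $|\phi|_j=\sum_{1\le|\alpha|\le j}|\partial^\alpha\phi|$, which is zero for $j\le0$. Let $I_j$ consist of all $\alpha$ with $1\le|\alpha|\le j$, except the pure $\xi$-derivatives of order $j$. Define
\begin{gather*}
f_j(t,\xi)=\Big(\int_t^T|w|_j^2(s,t,\xi)ds\Big)^{1/2},\qquad
R_j=\sum_{\mu\ge2}\ \sum_{\substack{j_1,\dots,j_\mu\ge1\\ j_1+\dots+j_\mu\le j}}|\Xi|_{j_1}\cdots|\Xi|_{j_\mu},\\
\cR_j(t,r,\xi,x)=\Big\|\int_r^TR_j(t,s,\xi,X^{r,x}(s))ds\Big\|_2,\qquad t\le r.
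\end{gather*}
Our goal is the following result.

\begin{theorem}\label{apriori}
For $1\le j\le k$,
\begin{equation}\tag{P$_j$}
\en{|u|_j}\ \hbox{ and }\ \cR_j\ \hbox{ are moderate.}
\end{equation}
\end{theorem}

\subsection{Energy inequalities and first derivatives}

For $1\le|\alpha|\le j\le k$, Leibniz' rule gives
\begin{equation}\label{comm}
\begin{aligned}
|\partial^\alpha\cL\phi-\cL\partial^\alpha\phi|&\le K\sum_{\gamma\in I_j}\big(|\partial^\gamma\phi|+|(\partial^\gamma\phi)_x\sigma|\big),\\
|\partial^\alpha(\phi_x\sigma)-(\partial^\alpha\phi)_x\sigma|&\le K\sum_{\gamma\in I_j}|\partial^\gamma\phi|.
\end{aligned}
\end{equation}
Indeed, if exactly one factor of $\sigma\sigma^\top$ is differentiated, the other is kept in $(\partial^\gamma\phi)_x\sigma$. All remaining coefficients are bounded, and every $\partial^\gamma$ that occurs contains an $x$-derivative. This is the familiar mechanism behind derivative estimates for degenerate equations \cite{OR}.

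\begin{lemma}
Let $1\le j\le k$ and $X=X^{r,x}$. Then
\begin{gather}
|\Gamma|_j^2(s,r,x)+\E\int_r^s|w|_j^2(s,t,X(t))dt\le K\E|u|_j^2(s,X(s)),\label{G1}\\
\big\||\Gamma|_j(\cdot,r,x)\big\|_{L^2(r,T)}+\en{f_j}\le K\en{|u|_j},\qquad f_{j-1}\le Ke^\ell\en{|u|_j}.\label{G2}
\end{gather}
Moreover, at $(t,r,\xi,x)$,
\begin{gather}
|\Theta|_j+\en{|v|_j}\le K\Big\{1+\int_r^T\Big(\big\||u|_j(s,X(s))\big\|_2+|w|_j(s,t,\xi)\Big)ds+\cR_j\Big\},\label{T1}\\
\sum_{\alpha\in I_j}|\partial^\alpha\Theta|\le K\big\{1+\en{|u|_j}(r,x)+f_{j-1}(t,\xi)+\cR_j\big\}.\label{T2}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{comm} and It\^o's formula, (B) applies with $\chi=0$ to the process $t\mapsto(\partial^\alpha\Gamma(s,t,X(t)))_{1\le|\alpha|\le j}$. This gives \eqref{G1}. Integration in $s$ and the inequality $|w|_{j-1}\le Ke^\ell|\Gamma|_j$ give \eqref{G2}.

For $1\le|\alpha|\le j$, the chain rule gives $|\partial^\alpha[g(t,s,\Xi)]|\le K(|\partial^\alpha\Xi|+R_j)$. Hence (B) applies to $s\mapsto(\partial^\alpha\Theta(t,s,\xi,X(s)))_{1\le|\alpha|\le j}$ with
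$$\chi=K\big(1+|u|_j+|w|_j+R_j\big).$$
This gives \eqref{T1}. By \eqref{comm}, (B) also applies to the subfamily $\alpha\in I_j$. For these indices $|\partial^\alpha w|\le|w|_{j-1}$, because $w(s,t,\xi)$ does not depend on $x$. This gives \eqref{T2}.
\end{proof}

By \eqref{G1}, \eqref{G2}, \eqref{T2} and Lemma \ref{weight}(a), (P$_j$) implies that the following functions are moderate:
\begin{equation}\label{list}
\begin{gathered}
f_{j-1},\qquad\en{f_j},\qquad\big\||\Gamma|_j(\cdot,r,x)\big\|_{L^2(r,T)},\qquad\partial^\alpha\Theta\ \ (\alpha\in I_j),\\
|u|_{j-1},\qquad|v|_{j-1},\qquad|\Gamma|_{j-1},\qquad|w|_{j-2}.
\end{gathered}
\end{equation}
Next, \eqref{T1} with $r=t$ and $\xi=x$ gives $|u|_j\le K(1+\cV[|u|_j,|w|_j]+\widehat\cR_j)$, where $\widehat\cR_j(t,x)=\cR_j(t,t,x,x)$. By \eqref{G1} and Lemma \ref{volt},
\begin{equation}\label{energy}
\en{|u|_j}\le K\big(1+\en{\widehat\cR_j}\big).
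\end{equation}
Since $R_1=0$, we obtain (P$_1$), and more precisely
\begin{equation}\label{first}
\en{|u|_1}+\en{f_1}\le K.
\end{equation}
Lemma \ref{weight}(b) now bounds all moments of $\int_r^T|u|_1^2(s,X(s))ds$. Applying (B) with exponent $p$ to the first derivatives of $\Theta$, we get
\begin{equation}\label{Lp}
\Big\|\Big(\int_r^T|\Xi|_1^2(t,s,\xi,X^{r,x}(s))ds\Big)^{1/2}\Big\|_p\le K_p\big(1+f_1(t,\xi)\big).
\end{equation}
Finally, $\en u\le K(1+|x|)$ by (C), and $\|w(\cdot,t,\xi)\|_{L^2(t,T)}\le K(1+|\xi|)$ by \eqref{G2} and \eqref{first}. Thus (B) yields
\begin{equation}\label{growth}
|\Theta(t,s,\xi,x)|\le K(1+|\xi|+|x|).
\end{equation}

\subsection{Second derivatives}

\begin{proposition}\label{second}
If $k\ge2$, then {\rm(P$_2$)} holds.
\end{proposition}

\begin{proof}
{\it Step 1. Linearization of the map $u\mapsto w$.} Write $|\phi|_*=|\phi|+|\phi_x|$. For an $\R^{m\times n}$-valued function $U(s,x)$ in $\cB$, let
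$$G(s,t,x)=\E\big[U(s,X^{t,x}(s))\,\partial_xX^{t,x}(s)\big],\qquad t\le s,$$
with columns $G_1,\dots,G_n$. Define $H[U]=(H_1[U],\dots,H_n[U])$, $f[U]$ and $J[U]$ by
$$H_i[U]=(G_i)_x\sigma+G\sigma_{x_i},\qquad f[U](t,x)=\|H[U](\cdot,t,x)\|_{L^2(t,T)},\qquad J[U]=\en{|U|_*},$$
where $\sigma=\sigma(t,x)$. If $U=u_x$, then $G=\Gamma_x$ and $H[U]=w_x$. We put $f=1+f[u_x]$, so that $\en f\le K$ by \eqref{first}.

The flow property gives $G(s,r,x)=\E[G(s,t,X^{r,x}(t))\partial_xX^{r,x}(t)]$ for $r\le t\le s$. Apply It\^o's formula with $G(s,t,\cdot)$ fixed and let $t-r\to0$. With $\sigma_l$ denoting the $l$-th column of $\sigma$, we find
$$(\partial_t+\cL)G_i+Gb_{x_i}+\sum_{j,l}\sigma^{jl}_{x_i}\,(G_j)_x\sigma_l=0.$$
By this equation, its $x$-derivative and \eqref{comm}, (B) applies with $\chi=0$ both to $G$ and to $(G,G_x)$ along $X=X^{r,x}$. Therefore
\begin{equation}\label{E01}
\begin{aligned}
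\E\int_r^s|H[U]|^2(s,t,X(t))dt&\le K\E|U|^2(s,X(s)),\\
|G|_*^2(s,r,x)+\E\int_r^s|H[U]|_*^2(s,t,X(t))dt&\le K\E|U|_*^2(s,X(s)).
\end{aligned}
\end{equation}
Integrating in $s$, and using $|H[U]|\le Ke^\ell|G|_*$, we obtain
\begin{equation}\label{fU}
\en{f[U]}\le K\en U,\qquad f[U]\le Ke^\ell J[U].
\end{equation}

{\it Step 2. A linear equation for $u_x$.} Fix $(t,x)$ and let $X=X^{t,x}$. Evaluate the derivatives of $g$ at $(t,s,\Xi(t,s,x,X(s)))$, and those of $\psi$ at $(t,x,X(T))$. Let $z_l$ be the $l$-th column of $z$, and let the $m\times m$ matrix process $\cE$ solve
$$d\cE=\sum_l\cE g_{z_l}dW_l,\qquad\cE(t)=I.$$
Differentiate the BSDE satisfied by $\Theta(t,s,x,X(s))$ with respect to $x_i$, multiply by $\cE(s)$, and take expectations. The terms containing $g_z$ cancel, and we obtain
\begin{equation}\label{lin}
u_x=h+\cT u_x.
\end{equation}
Here the columns of $h$ and of $\cT U$ are
\begin{align*}
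h_i(t,x)&=\E\Big[\cE(T)\big(\psi_{\xi_i}+\psi_x\partial_{x_i}X(T)\big)+\int_t^T\cE(s)\big(g_{\xi_i}+g_x\partial_{x_i}X(s)\big)ds\Big],\\
(\cT U)_i(t,x)&=\E\int_t^T\cE(s)\Big(g_yU(s,X(s))\partial_{x_i}X(s)+g_\zeta H_i[U](s,t,x)\Big)ds.
\end{align*}
We have $h\in\cB$, and $\cT$ is a linear map of $\cB$ into itself.

The suprema of $|\cE|$, $|\partial_xX|$ and $|\partial_x^2X|$ have $L^p$ norms at most $K_p$. The total $x$-derivative of $Dg(t,s,\Xi(t,s,x,X(s)))$ is bounded by $K|\Xi|_1(1+|\partial_xX|)$. By \eqref{Lp}, its norm in $L^p(\Omega;L^2(t,T))$ is at most $K_pf(t,x)$. The linear equation for $\partial_x\cE$ then gives $\|\sup_s|\partial_x\cE(s)|\|_p\le K_pf(t,x)$. It follows that
\begin{align}
|h|_*&\le Kf,\qquad|\cT U|\le K\cV\big[|U|,|H[U]|\big],\label{Ta}\\
|\cT U|_*&\le K\cV\big[|U|_*,|H[U]|_*\big]+Kf\,\big(\en U+f[U]\big).\label{Tb}
\end{align}
In \eqref{Tb}, the first term accounts for $\cT U$ itself and for derivatives falling on $U$ or $H[U]$. Derivatives falling on $\cE$, $g_y$, $g_\zeta$ or $\partial_xX$ give the second term, by the Cauchy--Schwarz inequality on $\Omega\times[t,T]$.

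By \eqref{E01}, Lemma \ref{volt} applies to the pairs in both \eqref{Ta} and \eqref{Tb}. Take $U=u_x$. Since $\en{u_x}\le K$, equation \eqref{lin} gives $|u_x|_*\le K\cV[|u_x|_*,|w_x|_*]+Kf^2$. Hence
\begin{equation}\label{critical}
J[u_x]\le K\en{f^2}.
\end{equation}

{\it Step 3. Splitting the Neumann series.} For $N\ge1$, \eqref{lin} gives
$$u_x=\sum_{\nu=0}^{N-1}U_\nu+\cT^Nu_x,\qquad U_\nu=\cT^\nu h.$$
No constant below depends on $N$ or $\nu$. By \eqref{Ta} and Lemma \ref{volt}, $\en{\cT U}_\beta\le K\beta^{-1/2}\en U_\beta$. Iterate this $N$ times with $\beta=N$, and use $\en{u_x}_N\le Ke^{NT/2}$ and \eqref{fU}. We obtain
\begin{equation}\label{tail}
\en{f[\cT^Nu_x]}\le\big(K/\sqrt N\big)^N.
\end{equation}

For the other terms, we start from $J[U_0]\le K\en f\le K$. Suppose $J[U_\nu]\le A\Phi_{\nu,0}$ for a constant $A$. Since $e^\ell\Phi_{\nu,0}\le\Phi_{\nu+1,0}$, \eqref{fU} gives
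$$\en{U_\nu}+f[U_\nu]\le KA\Phi_{\nu+1,0}.$$
By \eqref{Tb}, Lemma \ref{volt} and Lemma \ref{weight}(b),
$$J[U_{\nu+1}]\le KJ[U_\nu]+KA\en{\Phi_{\nu+1,0}f}\le KA\Phi_{\nu+1,0}.$$
Thus $J[U_\nu]\le K^{\nu+1}\Phi_{\nu,0}$ for all $\nu$. As $f[\cdot]$ is subadditive, we conclude, after enlarging $K$, that
\begin{equation}\label{split}
f\le K^N\Phi_{N,0}+f[\cT^Nu_x].
\end{equation}

{\it Step 4. Absorption.} Fix $c\in(0,1]$ and let $M=\sup J[u_x]/\Phi_{0,c}$, which is finite. By \eqref{fU}, $f\le K(1+M)\Phi_{1,c}$. Multiplying \eqref{split} by $f$ gives
$$f^2\le K^N\Phi_{N,0}\,f+K(1+M)\,\Phi_{1,c}\,f[\cT^Nu_x].$$
Insert this in \eqref{critical} and apply Lemma \ref{weight}(b) to each term, using $\en f\le K$ and \eqref{tail}. There is a constant $K_0\ge1$, independent of $c$ and $N$, such that
\begin{equation}\label{absorb}
J[u_x]\le K_0^N\Phi_{N,0}+\big(K_0/\sqrt N\big)^Ne^\ell(1+M)\Phi_{0,c}.
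\end{equation}
This holds at every point and for every $N$, so we may now let $N$ depend on the point.

Choose $\delta>0$ with $2\delta+2\lambda T\delta^2\le ce^{-\lambda T}$. Choose an integer $N_\delta$ with $K_0/\sqrt{N_\delta}\le\frac12e^{-1/\delta}$. At $(r,x)$, take $N=\lceil\delta\ell(x)\rceil+N_\delta$. Then $(K_0/\sqrt N)^Ne^\ell\le\frac12$, and
$$K_0^N\Phi_{N,0}\le\exp\big\{N\log K_0+N\ell+\lambda TN^2\big\}\le K_c\exp\big\{(2\delta+2\lambda T\delta^2)\ell^2\big\}\le K_c\Phi_{0,c}.$$
Thus \eqref{absorb} gives $M\le K_c+\frac12(1+M)$, that is, $M\le2K_c+1$.

Hence $\en{|u|_2}\le KJ[u_x]$ is moderate, and so is $f_1$ by \eqref{G2}. Since $R_2=|\Xi|_1^2$, \eqref{Lp} with $p=4$ shows that $\cR_2$ is moderate.
\end{proof}

\subsection{Higher derivatives}

At the third order a cubic term appears, which needs a separate argument.

\begin{lemma}\label{cubic}
Let $k\ge2$ and $q(t,x)=\int_t^T|w|_1^3(s,t,x)ds$. Then $\en q$ is moderate.
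\end{lemma}

\begin{proof}
Put $\phi(t,x)=\big(\int_t^T(|\Gamma|_2^2|w|_1^2)(s,t,x)ds\big)^{1/2}$. Since $|w|_1\le Ke^\ell|\Gamma|_2$, we have $q\le Ke^\ell f_1\phi\le\rho\phi$. By Lemma \ref{weight}(c), it suffices to show that $\en\phi$ is moderate.

Fix $s$ and let $X=X^{r,x}$. For $i=1,2$, let $\eta_i(t)=(\partial^\alpha\Gamma(s,t,X(t)))_{1\le|\alpha|\le i}$, with martingale integrand $z_i$. By \eqref{comm}, the drift of $|\eta_i|^2$ is at least $\frac12|z_i|^2-K|\eta_i|^2$. Hence the drift of $|\eta_1|^2|\eta_2|^2$ is at least
\begin{align*}
&\tfrac12|z_1|^2|\eta_2|^2-K|\eta_1|^2|\eta_2|^2-4|\eta_1||z_1||\eta_2||z_2|\\
&\qquad\ge\tfrac14|z_1|^2|\eta_2|^2-K|\eta_1|^2\big(|\eta_2|^2+|z_2|^2\big).
\end{align*}
Also $|w|_1\le K(|z_1|+|\eta_1|)$ and $|z_2|\le K(|w|_2+|\Gamma|_2)$. Therefore
\begin{align*}
\E\int_r^s\big(|\Gamma|_2^2|w|_1^2\big)(s,t,X(t))dt\le{}&K\E\big(|u|_1^2|u|_2^2\big)(s,X(s))\\
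&+K\E\int_r^s\Big(|\Gamma|_1^2\big(|\Gamma|_2^2+|w|_2^2\big)\Big)(s,t,X(t))dt.
\end{align*}
Integrate in $s$ and use \eqref{list} with $j=2$. This gives
$$\en\phi\le\en{\rho|u|_2}+\en\rho+\en{\rho f_2},$$
and the right-hand side is moderate by Lemma \ref{weight}(c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{apriori}]
It remains to deduce (P$_j$) from (P$_{j-1}$) for $3\le j\le k$. By \eqref{list} at level $j-1$,
$$|\Xi|_{j-3}\le\rho,\qquad|\Xi|_{j-2}\le\rho+|w|_{j-2},\qquad f_{j-2}\le\rho,\qquad\en{f_{j-1}}\le\rho.$$
By \eqref{T1} at level $j-1$,
\begin{equation}\label{Xi}
\en{|\Xi|_{j-1}}\le\rho\,\big(1+f_{j-1}(t,\xi)\big).
\end{equation}

Arrange the factors of each product in $R_j$ by decreasing order. The first has order at most $j-1$, and the second at most $j-2$. The others have order at most $j-3$, except in the product $|\Xi|_1^3$ when $j=3$. That product is at most $\rho+K|w|_1^3$. Since $|\Xi|_1\ge1$, in all cases
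$$R_j\le\rho\,|\Xi|_{j-1}\big(1+|w|_{j-2}\big)+K|w|_1^3.$$
Apply the Cauchy--Schwarz inequality in $s$. Then apply Lemma \ref{weight}(c) to $|\Xi|_{j-1}/(1+f_{j-1}(t,\xi))$, with $(t,\xi)$ frozen, using \eqref{Xi}. We get
\begin{equation}\label{Rj}
\cR_j\le K\big(1+f_{j-2}(t,\xi)\big)\en{\rho|\Xi|_{j-1}}+Kq(t,\xi)\le\rho\,\big(1+f_{j-1}(t,\xi)\big)+Kq(t,\xi).
\end{equation}
By Lemmas \ref{weight}(c) and \ref{cubic}, $\en{\widehat\cR_j}$ is moderate. So $\en{|u|_j}$ is moderate by \eqref{energy}, and $f_{j-1}$ is moderate by \eqref{G2}.

Now \eqref{T1} at level $j-1$ shows that $|\Theta|_{j-1}$ is moderate. As $j-1\ge2$, the functions $|u|_2$, $|\Gamma|_2$, $|w|_1$ and $q$ are moderate in turn. Finally, \eqref{Rj} shows that $\cR_j$ is moderate.
\end{proof}

\begin{remark}\label{bounded}
If constants may also depend on $\sup|\sigma|$, then \eqref{ell} holds with $\ell\equiv1$. The same proof then bounds the functions in \eqref{list} by constants.
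\end{remark}

\section{Representation of Adapted M-solutions}

We now remove the regularization. Compactness alone would lose one more derivative, so we prove directly that the highest derivatives converge.

We use the elementary criterion of continuous convergence. Let $F_N$ map a closed subset of a Euclidean space into a Banach space. If $F_N(p_N)$ converges for every convergent sequence $p_N$, then $F_N$ converges locally uniformly to a continuous map. (Interlacing $p_N$ with a constant sequence shows that the limit depends only on $\lim p_N$.)

\begin{proof}[Proof of Theorem \ref{main}]
{\it Step 1. Approximation.} Mollify the data in the space variables at scale $1/N$, and multiply them by $\chi(\cdot/N)$, where $\chi\in C_c^\infty$ equals $1$ near the origin. Add $n$ independent components to $W$. Append the block $N^{-1}I$ to the mollified diffusion matrix and a zero block to $\sigma$. Let all generators ignore the new columns of $z$ and $\zeta$. By uniqueness, this enlargement only appends zero columns to the M-solution of \eqref{BSVIE}.

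The resulting data $(b_N,\sigma_N,\psi_N,g_N)$ are regular, and they converge locally uniformly with $k$ space derivatives. Since the original data have linear growth, they satisfy (H$_k$) with a common constant. Let $(\Gamma_N,\Theta_N)$ be the corresponding solutions. Then \eqref{list} with $j=k$ and \eqref{growth} hold uniformly in $N$.

\medskip
{\it Step 2. Convergence of $\bar\Gamma_N$.} Let $(r_N,x_N)\to(r,x)$. Let $(X_N,Y_N,Z_N)$ solve the $N$-th problem started at $(r_N,x_N)$, and set
$$\Xi_N(t,s)=\big(X_N(t),X_N(s),Y_N(s),Z_N(t,s),Z_N(s,t)\big).$$
By Proposition \ref{ver} and (A), these processes are smooth in the initial state, to which $\partial^\alpha$ now refers. We claim that $\partial^\alpha(Y_N,Z_N)$ converges in $L^2$ for $|\alpha|\le k$.

For $\alpha=0$, this follows from (A), (C) and Vitali's theorem. The limit is the M-solution $(Y,Z)$ of \eqref{BSVIE}.

For the induction on $|\alpha|$, the chain rule and \eqref{list} give
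\begin{equation}\label{MN}
\begin{aligned}
|\partial^\gamma\Xi_N(t,s)|&\le M_N,&&1\le|\gamma|\le k-2,\\
\|\partial^\gamma\Xi_N(t,\cdot)\|_{L^2(t,T)}&\le M_N,&&1\le|\gamma|\le k-1,
\end{aligned}
\end{equation}
where
$$M_N=K_c\Big(1+\sum_{1\le|\gamma|\le k}\sup_s|\partial^\gamma X_N(s)|\Big)^k\sup_se^{c\ell(X_N(s))^2}.$$
For small $c$, the sequence $M_N$ is bounded in $L^{4k}(\Omega)$ and converges in probability.

For $1\le|\alpha|\le k$, the pair $\partial^\alpha(Y_N,Z_N)$ is the M-solution of a linear BSVIE. Its free term converges in $L^2$ by (A). Apart from the factor $\one_{\{t\ge r_N\}}$, its generator is $Dg_N(\Xi_N)\partial^\alpha\Xi_N$ plus a finite sum of terms
\begin{equation}\label{rem}
D^\mu g_N(\Xi_N)\big[\partial^{\gamma_1}\Xi_N,\dots,\partial^{\gamma_\mu}\Xi_N\big],\qquad\mu\ge2,\quad|\gamma_i|\ge1,\quad\sum_i\gamma_i=\alpha.
\end{equation}
The coefficients $D^\mu g_N(\Xi_N)$, $1\le\mu\le k$, are uniformly bounded and converge in measure. Each factor $\partial^{\gamma_i}\Xi_N$ converges in $L^2$ by the induction hypothesis. At most two factors have order $k-1$, and we list those first.

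Every subsequence has a further subsequence along which, for a.e.\ $(\omega,t)$, the following hold:
\begin{itemize}
\item $M_N$ is bounded;
\item the first two factors converge in $L^2(t,T)$;
\item the coefficient and the other factors converge for a.e.\ $s$, boundedly by \eqref{MN}.
\end{itemize}
Along it, \eqref{rem} converges in $L^1(t,T)$, and its $L^1$ norm is at most $K(1+M_N)^k$. The limit is its limit in measure, which does not depend on the subsequence. By Vitali's theorem, \eqref{rem} converges in $L^2(\Omega\times[0,T];L^1(ds))$. Now (C) shows that $\partial^\alpha(Y_N,Z_N)$ converges to the M-solution of the limiting linear equation. This proves the claim.

Since $\partial^\alpha\bar\Gamma_N(r_N,x_N)=\E\,\partial^\alpha Y_N(\cdot)$, the criterion shows that $\partial^\alpha\bar\Gamma_N$ converges locally uniformly, with values in $L^2(0,T)$, for $|\alpha|\le k$. Hence so does $\partial^\alpha w_N(\cdot,t,\xi)\one_{[t,T]}$ for $|\alpha|\le k-1$.

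\medskip
{\it Step 3. Convergence of $\Theta_N$ and $\Gamma_N$.} Let $(t_N,\xi_N)$ also converge, with $t_N\le r_N$. The processes
$$\eta_N(s)=\Theta_N(t_N,s\vee r_N,\xi_N,X_N(s)),\qquad z_N(s)=\one_{\{s\ge r_N\}}v_N(t_N,s,\xi_N,X_N(s))$$
solve a BSDE on $[0,T]$. Its terminal value is $\psi_N(t_N,\xi_N,X_N(T))$, and its generator is
$$\one_{\{s\ge r_N\}}\,g_N\big(t_N,s,\xi_N,X_N(s),Y_N(s),z,w_N(s,t_N,\xi_N)\big).$$

Let $\alpha\in\{0\}\cup I_k$, where derivatives are taken in $(\xi,x)$. By Step 2, $\partial^\alpha Y_N$ and $\partial^\alpha w_N$ converge in $L^2$; the latter vanishes if $|\alpha|=k$. By \eqref{list}, the vector $(\xi_N,X_N,Y_N,z_N,w_N)$ satisfies \eqref{MN}, with $M_N$ multiplied by a constant. Also, $I_k$ contains every index of order $1,\dots,k-1$.

The induction of Step 2 therefore applies to this BSDE, with (B) in place of (C). It shows that $\partial^\alpha(\eta_N,z_N)$ converges in $L^2(\Omega;C[0,T])\times L^2(\Omega\times[0,T])$. In particular, $\partial^\alpha\eta_N(0)=\partial^\alpha\Theta_N(t_N,r_N,\xi_N,x_N)$ converges.

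By the criterion, $\Theta_N$ converges locally uniformly to some $\Theta$, together with the derivatives indexed by $I_k$. Thus $u_N$ converges with $k-1$ derivatives. We have $\Gamma_N(t,r,x)=\E u_N(t,X_N^{r,x}(t))$. So (A), the moderate bounds and the criterion show that $\Gamma_N$ converges locally uniformly to some $\Gamma$, also with $k-1$ derivatives.

\medskip
{\it Step 4. Conclusion.} The bounds \eqref{list} and \eqref{growth}, and those of Remark \ref{bounded}, pass to the limit. This proves (i).

For fixed $(r,x)$, let $N\to\infty$ in \eqref{Rep} for the $N$-th problem. The left-hand sides converge in $L^2$ and the right-hand sides in probability. The last line is read as an identity in $L^2(dt)$ for a.e.\ $(s,\omega)$. Together with $\Gamma(t,r,x)=\E u(t,X^{r,x}(t))$, this proves (ii).

If $k\ge3$, then $\Gamma_N$ and $\Theta_N$ converge locally uniformly with two $x$-derivatives. We may thus pass to the limit in \eqref{PDE}, integrated in $s$. So $(\Gamma,\Theta)$ is a classical solution, and it is unique by Proposition \ref{ver}.
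\end{proof}

Theorem \ref{main} and Lemma \ref{weight}(a) immediately give pathwise regularity.

\begin{corollary}
Under {\rm(H$_1$)}, $Y$ has continuous paths, and $Z$ has a version that is jointly continuous on $\{r\le t\le s\le T\}$. Under {\rm(H$_2$)}, this version can also be taken uniformly continuous on $\{r\le s<t\le T\}$, with $\E\sup_{t,s}|Z(t,s)|^p<\infty$ for all $p$. If, in addition, $\sigma$ is bounded, then $Z$ is bounded.
\end{corollary}

\section{Sharpness of the Loss of One Derivative}

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $n=2$, $m=d=1$ and $T=3$. Take
$$b=0,\qquad\sigma(s,x)=(\varsigma(s,x_2),0)^\top,\qquad\psi=\varphi(x_1),\qquad g=\chi(s)\zeta,$$
where $\varphi\in C_c^k(\R)$, $\chi\in C_c^\infty(2,3)$ and $\int\chi=1$.

Choose $\kappa_j\in C_c^\infty(\R)$ with $\kappa_j(1/i)=\delta_{ij}$ for all $i,j\ge1$, and $\varepsilon_j>0$ with $\varepsilon_j\|\kappa_j\|_{C^j}\le2^{-j}$. For $\tau_j\in(0,1]$ to be specified, let
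$$\varsigma(s,y)=\sum_{j\ge1}\varepsilon_j\kappa_j(y)\Big(1-\frac{|s-1|}{\tau_j}\Big)^+.$$
For any choice of the $\tau_j$, we have $\varsigma\in\cB$ and $\varsigma=0$ for $s\ge2$. In particular, (H$_k$) holds.

Let $Q_a$ denote convolution with the centered normal law of variance $a$, and let $V(t,y)=\int_t^3\varsigma(s,y)^2ds$. We claim that
\begin{equation}\label{explicit}
u(t,x)=Q_{V(t,x_2)}\varphi(x_1)+\varsigma(t,x_2)\,Q_{V(t,x_2)}\varphi'(x_1).
\end{equation}
Fix $(r,x)$, and put
$$z(t)=\varsigma(t,x_2)Q_{V(t,x_2)}\varphi'(X_1(t)),\qquad F(t)=\varphi(X_1(3))+z(t).$$
The process $z$ is the martingale integrand of $\varphi(X_1(3))$, and it vanishes for $t\ge2$. Let $Y(t)=\E[F(t)|\mathcal F_t]$, and let $Z(t,\cdot)$ be the martingale integrand of $F(t)$. For $s\ge2$ we have $Z(s,\cdot)=z(\cdot)$. Hence $\int_t^3\chi(s)Z(s,t)ds=z(t)$, and $(Y,Z)$ is the M-solution.

Here $Y(t)$ is the right-hand side of \eqref{explicit} evaluated at $X(t)$. Letting $t\downarrow r$ in $\Gamma(t,r,x)=\E Y^{r,x}(t)$ proves \eqref{explicit}. This applies both to the pair of Theorem \ref{main} and to any classical solution.

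Let $\mu:(0,2]\to(0,\infty)$ satisfy $\mu(\delta)\ge\delta$, and put
$$[\phi]_\mu=\sup_{-1\le y<y'\le1}\frac{|\phi(y')-\phi(y)|}{\mu(y'-y)}.$$
Suppose $[\varphi^{(k)}]_\mu=\infty$. Since $Q_a\varphi^{(k)}\to\varphi^{(k)}$ pointwise, $[Q_a\varphi^{(k)}]_\mu\to\infty$ as $a\downarrow0$. As $V(1,1/j)=\varepsilon_j^2\tau_j/3$, we can choose $\tau_j$ so that $\varepsilon_j[Q_{V(1,1/j)}\varphi^{(k)}]_\mu\ge j$. Then \eqref{explicit} yields
\begin{equation}\label{blow}
\big[\partial_{x_1}^{k-1}u(1,\cdot,1/j)\big]_\mu\ge j-\|\varphi^{(k)}\|_\infty\longrightarrow\infty.
\end{equation}

For (i), take $k=2$ and $\mu(\delta)=\delta$. Let $\varphi$ be smooth away from $0$, with $\varphi''(y)=y\log|y|$ near $0$. Then $\varphi\in C^{2+a}$ for all $a<1$. By \eqref{blow}, $\Gamma(1,1,\cdot)=u(1,\cdot)$ is not $C^2$, so there is no classical solution.

For (ii), take $\mu(\delta)=\delta+(\log(3/\delta))^{-2}$, and $\varphi^{(k)}(y)=1/\log(1/|y|)$ near $0$. For every $a\in(0,1]$, the ratio $\delta^a/\mu(\delta)$ is bounded. So \eqref{blow} excludes H\"older continuity of $\partial_{x_1}^{k-1}u(1,\cdot)$ on $[-1,1]\times[0,1]$.
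\end{proof}

\section{Concluding Remarks}

We have shown that the representation \eqref{Rep} requires no solvability assumption on \eqref{PDE}. We have also shown that \eqref{PDE} is classically solvable with the order of differentiability used by Pardoux--Peng for BSDEs. In the other direction, $u(r,x)=Y^{r,x}(r)$ and $\Gamma(t,r,x)=\E Y^{r,x}(t)$ form a Feynman--Kac formula for the degenerate Type-II system.

Some questions are not settled here. We do not know whether moderate growth can be replaced by polynomial growth when $\sigma$ is unbounded. The examples of Section 6 use a diffusion that is only continuous in time, as (H$_k$) permits, and the loss of regularity may be smaller under additional time regularity. Finally, our estimates rely on the Markov property of $X$. They do not cover a forward Volterra equation as in \cite{WYZ}.

\end{document}
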